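# A dice proof of the Dilworth–Troitsky theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dilworth and Troitsky proved that every component of the spectrum of a weakly hypercyclic operator meets the unit circle. We give a simpler proof. After the standard spectral reduction, we separate the orbit from zero by a single series with random integer coefficients. The argument rests on the fact that an open disc of radius 1/2 contains at most one integer.

## 1. The theorem and its known proofs

Let $T$ be a bounded operator on a nonzero complex Banach space $X$. It is *weakly hypercyclic* if some orbit $\{T^nx:n\ge0\}$ is weakly dense in $X$.

**Theorem** (Dilworth and Troitsky [DT]). *If $T$ is weakly hypercyclic, then every connected component of $\sigma(T)$ meets the unit circle.*

Kitai [Ki] proved this for operators with a norm-dense orbit. Chan and Sanders [CS] showed that weak hypercyclicity is strictly weaker, and asked whether the spectrum must still meet the circle.

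Kitai's reduction leaves one real difficulty, which is to exclude a weakly dense orbit when $\sigma(T)\subset\{|z|>1\}$. The known arguments first show that $\|T^nx\|$ grows geometrically. They then apply one of the following results about rapidly growing sequences.

* **The Dilworth–Troitsky lemma** [DT, Lemma 1]. If $\|x_n\|\ge c^n$ with $c>1$, then $0$ is not in the weak closure of $\{x_n\}$. The proof builds a functional by successive Hahn–Banach corrections, with a two-index estimate for the effect of each correction on the earlier ones. This works for $c>2$. For smaller $c$, the sequence is split along arithmetic progressions, with one functional for each. This is the simplest self-contained route that I know in the literature.

* **Ball's plank theorem** [B]. It implies that if $\sum\|x_n\|^{-1}<\infty$, then some $f\in X^*$ satisfies $\inf_n|f(x_n)|>0$. For its use in weak closure problems, see Kadets [Ka], Shkarin [S1, S2] and the survey [V, §5.2.2]. The deduction is short, but it places the difficulty in a much deeper theorem.

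Randomness has also been used on related questions. Montes-Rodríguez and Shkarin [MS] use Gaussian measures to rule out weak supercyclicity; see also [S1]. The general idea of choosing a functional at random is therefore not new.

**What is new.** The contribution is Step 2 of the proof below, which settles the difficult case directly with one formula and a union bound. It needs no lemma on growing sequences, no inductive construction, no error estimates and no splitting into progressions. It also uses no plank theorem or Gaussian measure. Step 1 is Kitai's reduction, which the known proofs share.

## 2. Standard facts

We use three textbook facts, the same ones that underlie Kitai's theorem for the norm topology. None of them concerns weak density.

**(A)** If a component $C$ of a compact set $K\subset\mathbb C$ lies in an open set $U$, then $C\subset L\subset U$ for some relatively clopen subset $L$ of $K$.

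Indeed, $C$ is the intersection of the clopen subsets of $K$ containing it [E, Theorem 6.1.23]. By compactness, some finite intersection of them already misses $K\setminus U$.

**(B)** (Riesz decomposition [C, Chapter VII].) If $L$ is a nonempty relatively clopen subset of $\sigma(T)$, there is a bounded projection $P\ne0$ commuting with $T$ such that $\sigma(T|_{PX})=L$.

**(C)** (Spectral radius formula [C, Chapter VII].) If $\sigma(S)\subset\{|z|<1\}$, then $\|S^k\|\le Mq^k$ for all $k\ge0$, for some $M>0$ and $0<q<1$.

## 3. Proof of the theorem

Suppose that $x$ has a weakly dense orbit and that some component of $\sigma(T)$ misses the unit circle.

**Step 1: the standard reduction.** Being connected, the component lies in $\{|z|<1\}$ or in $\{|z|>1\}$. By (A), so does a nonempty clopen subset $L$ of $\sigma(T)$. The projection $P$ from (B) is weakly continuous and commutes with $T$, so the orbit of $Px$ is weakly dense in $PX$. Replacing $X,T,x$ by $PX,T|_{PX},Px$, we may assume that all of $\sigma(T)$ lies in $\{|z|<1\}$ or in $\{|z|>1\}$.

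Since $X\neq\{0\}$, we have $x\ne0$. Fix $g\in X^*$ with $g(x)=1$. If $\sigma(T)\subset\{|z|<1\}$, then $g(T^nx)\to0$ by (C). This is impossible, because weak density makes these numbers dense in $\mathbb C$. Hence $\sigma(T)\subset\{|z|>1\}$. So $T$ is invertible, and $\|T^{-k}\|$ decays geometrically by (C).

**Step 2: roll dice.** Choose independent random integers $t_0,t_1,\dots$, with $t_k$ uniform on $\{1,\dots,(k+2)^2\}$, and put
$$
f=\sum_{k\ge0}t_k\,g\circ T^{-k}.
$$
The series converges in $X^*$ for every outcome, since $\sum_k(k+2)^2\|T^{-k}\|<\infty$. For each $n\ge0$,
$$
f(T^nx)=t_n+\sum_{k\ne n}t_k\,g(T^{n-k}x).\tag{1}
$$
The last sum is independent of $t_n$. Whatever its value, at most one integer $t_n$ makes $|f(T^nx)|<\frac12$. Therefore
$$
\mathbb P\Bigl(|f(T^nx)|<\tfrac12\ \text{ for some }n\ge0\Bigr)\le\sum_{n\ge0}\frac1{(n+2)^2}<1 .
$$
So for some outcome the orbit of $x$ misses the weak neighbourhood $\{y:|f(y)|<\frac12\}$ of $0$. This contradicts weak density. ∎

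## 4. Remarks

The proof above is complete and does not depend on these remarks.

**1. Where the saving comes from.** In the inductive construction, the value secured at stage $n$ must dominate the total effect of all later corrections. That requirement produces the error estimates, the threshold $c>2$ and the arithmetic progressions. In (1), the terms with $k\ne n$ need not be small, because they only move the centre of a disc of radius $\frac12$. All geometric rates are therefore handled at once.

**2. The probability is only counting.** A reader who prefers to avoid infinitely many independent variables can truncate the series at $k=m$, obtaining $f_m$. There are finitely many tuples $(t_0,\dots,t_m)$. For each $n\le m$, the proportion of them with $|f_m(T^nx)|<\frac12$ is at most $(n+2)^{-2}$. So some tuple works for all $n\le m$.

Pick one such tuple for each $m$, and pass to a subsequence along which every coordinate is eventually constant. The corresponding $f_m$ converge in norm to the required $f$.

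**3. A weaker hypothesis suffices.** The proof only uses that $\{h(T^nx):n\ge0\}$ is dense in $\mathbb C$ for each nonzero $h\in X^*$. This property passes to $Px$, by composing functionals on $PX$ with $P$, and the nonzero functional $f$ of Step 2 violates it. Thus the same proof covers the *1-weakly hypercyclic* operators of Feldman [F]. This extension also follows from Ball's theorem, and I do not claim the statement as new.

**4. The Dilworth–Troitsky lemma follows too.** Suppose $\|x_k\|\ge c^k$ for $k\ge1$, with $c>1$. Choose $g_k\in X^*$ with $g_k(x_k)=1$ and $\|g_k\|=O(c^{-k})$. Step 2, applied to $f=\sum_{k\ge1} t_kg_k$, gives a single functional with $|f(x_n)|\ge\frac12$ for all $n$. The $g_k$, and hence $f$, can be taken in any prescribed closed norming subspace of $X^*$. This recovers both Lemma 1 and Remark 2 of [DT].

**5. Components that are not open.** The argument in the arXiv version of [DT] takes the spectral projection of the component itself. A component need not be relatively open in $\sigma(T)$, so that projection need not exist. Fact (A) is the standard repair, and with it the proof covers every component.

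**6. Real spaces.** The theorem also holds for real $X$, with $\sigma(T)$ the spectrum of the complexification. In Step 1, replace $L$ by its union with its reflection in the real axis. The Riesz projection then commutes with conjugation, so it is the complexification of a projection on $X$. The rest of the proof is unchanged, with real functionals and $\mathbb R$ in place of $\mathbb C$.

## References

[B] K. Ball, *The plank problem for symmetric bodies*, Invent. Math. 104 (1991), 535–543.

[C] J. B. Conway, *A Course in Functional Analysis*, 2nd ed., Springer, 1990.

[CS] K. C. Chan and R. Sanders, *A weakly hypercyclic operator that is not norm hypercyclic*, J. Operator Theory 52 (2004), 39–59.

[DT] S. J. Dilworth and V. G. Troitsky, *Spectrum of a weakly hypercyclic operator meets the unit circle*, Contemp. Math. 321 (2003), 67–69; arXiv:math/0208193.

[E] R. Engelking, *General Topology*, Heldermann, 1989.

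[F] N. S. Feldman, *n-weakly hypercyclic and n-weakly supercyclic operators*, J. Funct. Anal. 263 (2012), 2255–2299.

[Ka] V. Kadets, *Weak cluster points of a sequence and coverings by cylinders*, arXiv:math/0312131.

[Ki] C. Kitai, *Invariant Closed Sets for Linear Operators*, Ph.D. thesis, University of Toronto, 1982.

[MS] A. Montes-Rodríguez and S. A. Shkarin, *Non-weakly supercyclic operators*, J. Operator Theory 58 (2007), 39–62.

[S1] S. Shkarin, *Non-sequential weak supercyclicity and hypercyclicity*, J. Funct. Anal. 242 (2007), 37–77; arXiv:1209.1462.

[S2] S. Shkarin, *Orbits of coanalytic Toeplitz operators and weak hypercyclicity*, arXiv:1210.3191.

[V] W. Verreault, *Plank theorems and their applications: a survey*, arXiv:2203.05540.
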